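\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[text={15.4cm,22cm},centering]{geometry}
\usepackage{amsfonts,latexsym,amsmath,amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\Box$\par\medskip}

\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\mC}{\mathfrak{C}}

\title{A short proof of undefinability with\\ near-unanimity closed quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

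\begin{document}

\maketitle

\begin{abstract}
Dawar and Hella proved that, for each $\ell\ge 3$, solvability of linear
equations over $\Zt$ with $\ell$ variables per equation cannot be defined in
finite-variable infinitary logic, even with all Lindstr\"om quantifiers that
are closed under the $\ell$-ary partial near-unanimity function. Their proof
uses two games and the existence of regular graphs of large girth. We give a
direct and self-contained proof that needs none of these. It consists of an
explicit graph, made of $2k+2$ pairwise linked trees, and one induction on
formulas with $k$ variables.
\end{abstract}

\section{Introduction}\label{sec:Intro}

A Lindstr\"om quantifier lets a logic ask whether a definable structure
belongs to a given class. An inexpressibility result for a large collection
of such quantifiers therefore rules out many extensions of the logic at once.
In finite model theory, results of this kind often rest on the construction
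of Cai, F\"urer and Immerman~\cite{CFI92}, which encodes linear equations
over $\Zt$. Two examples are the arity hierarchy of Hella~\cite{Hella96} and
the theorem of Atserias, Bulatov and Dawar~\cite{ABD09} that solvability of
such equations is beyond finite-variable infinitary logic with counting.

Dawar and Hella~\cite{DH24} extended this line of work to collections of
quantifiers that are limited by closure under \emph{partial polymorphisms}
and not by arity. Their principal example is the collection $\bQ_{\cN_\ell}$
of quantifiers closed under the $\ell$-ary partial near-unanimity function.
It has members of every arity, among them NP-complete hypergraph colouring
problems. Their main theorem is that, for every $\ell\ge3$, the logic
$L^\omega_{\infty\omega}(\bQ_{\cN_\ell})$ does not define the class
$\CSP(\mC_\ell)$ of solvable systems over $\Zt$ with $\ell$ variables per
equation.

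The proof in~\cite{DH24} has several stages. Equivalence in the logic is
characterized by a pebble game. A Cops and Robber game is then introduced in
which Robber must offer $\ell$ edge-disjoint escape routes in each round. A
counting argument shows that she wins on the regular graphs of large girth
supplied by a theorem of Erd\H{o}s and Sachs. Finally, her strategy is
translated into one for Duplicator by means of a family of ``good''
bijections. We know of no other proof. In subsequent work, Dawar, Hella and
Pago~\cite{DHP26} reduce the $r$-ary quantifiers in $\bQ_{\cN_\ell}$ to
unrestricted quantifiers of arity $\lceil(\ell-1)r/\ell\rceil$. This bound
grows with $r$, so it does not reduce the theorem to the arity hierarchy, and
they quote the theorem from~\cite{DH24}.

The purpose of the present paper is to give a shorter proof, based on two
changes. The first is in the graph. We take $2k+2$ trees with $\ell$ branches
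each, and link them so that any two roots are joined by $\ell$ edge-disjoint
paths that stay within their two trees. All escape routes can then have the
same destination, and the root of any other tree untouched by the $k$
variables will do. Thus the pigeonhole principle replaces the Cops and Robber
game, the girth and the counting. The second change is in the comparison of
structures. Instead of keeping two structures fixed and updating a bijection
between them, we let the second structure vary and always compare along the
identity. The closure condition on quantifiers then applies exactly as it is
defined, and no pebble game is needed.

Several ingredients come from earlier work. The equations are Tseitin's
parity equations on a graph~\cite{Tseitin68}, and apart from some padding we
turn them into structures as in~\cite{Hella96,DH24}. The key observation that
switching along $\ell$ edge-disjoint paths yields $\ell$ tuples from which
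near-unanimity recovers the original tuple is due to Dawar and
Hella~\cite{DH24}. Retreating to an untouched member of a family of pairwise
adjacent connected sets is the standard strategy for a robber, see Seymour
and Thomas~\cite{ST93}; to our recollection, the base graphs
of~\cite{Hella96} are also assembled from pairwise linked blocks for this
purpose. The use of $\ell$ parallel copies of the unknowns, added together at
the roots, is akin to XOR substitution, see~\cite{BN16}. The proof below does
not assume any result from these papers.

\section{Preliminaries}\label{sec:Prelim}

Structures are finite and relational, and $[m]=\{1,\ldots,m\}$. The logic
$L^k_{\infty\omega}$ is first-order logic with the variables
$X=\{x_1,\ldots,x_k\}$ and with arbitrary conjunctions and disjunctions, and
$L^\omega_{\infty\omega}$ is the union of these logics over all $k$. An
\emph{assignment} in a set $A$ is a total function $\alpha\colon X\to A$. If
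$\vec y$ is a tuple of distinct variables, then $\alpha[\vec a/\vec y]$ sends
$\vec y$ to $\vec a$ and agrees with $\alpha$ elsewhere. Functions are
applied to tuples componentwise.

\subsection{Generalized quantifiers}

Let $\cK$ be an isomorphism-closed class of structures with relations of
arities $r_1,\ldots,r_m$. The quantifier $Q_\cK$ forms formulas
$Q_\cK\vec y_1,\ldots,\vec y_m\,\cI$, where $\cI=(\psi_1,\ldots,\psi_m)$ is a
tuple of formulas and each $\vec y_j$ is a tuple of $r_j$ distinct variables.
Such a formula is true in $(\mA,\alpha)$ when $\cK$ contains the structure
$\cI(\mA,\alpha)$ that has the same universe $A$ as $\mA$ and whose $j$th
relation is
\[
 \{\vec a\in A^{r_j}\mid(\mA,\alpha[\vec a/\vec y_j])\models\psi_j\}.
\]
The \emph{arity} of $Q_\cK$ is $\max_j r_j$. The quantifiers of arity at most
$r$ form the collection $\bQ_r$; in particular, $\exists$, $\forall$ and the
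counting quantifiers belong to $\bQ_1$. Adding all quantifiers of a
collection $\bQ$ to the logics above gives $L^k_{\infty\omega}(\bQ)$ and
$L^\omega_{\infty\omega}(\bQ)$. Truth in these logics is invariant under
isomorphisms.

\subsection{CSP and partial polymorphisms}

For $\ell\ge3$, the structure $\mC_\ell$ has universe $\Zt$ and the two
relations $R_c=\{(b_1,\ldots,b_\ell)\mid b_1+\cdots+b_\ell=c\}$, $c\in\Zt$.
The class $\CSP(\mC_\ell)$ consists of the $\{R_0,R_1\}$-structures that have
a homomorphism to $\mC_\ell$.

The \emph{partial near-unanimity function} $n^\ell$ takes the value $a$ on
$(a_1,\ldots,a_\ell)$ if $a_i=a$ for all but at most one $i$, and is
undefined if there is no such $a$. For a relation $S$, let $n^\ell(S)$ be the
set of tuples obtained by applying $n^\ell$ coordinatewise to $\ell$ tuples
of $S$, where the result must be defined in every coordinate. Applying this
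to each relation of a structure $\mB$ gives the structure $n^\ell(\mB)$. For
structures with the same universe and vocabulary, $\le$ and $\cup$ denote
inclusion and union, relation by relation.

\begin{definition}[\cite{DH24}]\label{def:closed}
The quantifier $Q_\cK$ is \emph{$\cN_\ell$-closed} if $\mB\in\cK$ and
$\mA\le n^\ell(\mB)\cup\mB$ together imply $\mA\in\cK$. The collection of
these quantifiers is $\bQ_{\cN_\ell}$.
\end{definition}

\section{Undefinability of linear equations}\label{sec:Proof}

Fix $\ell\ge3$ and $k\ge1$, and put $N:=2k+2$. We construct structures
$\mA_0,\mA_1,\ldots,\mA_N$ on a common universe, of which only $\mA_0$ is in
$\CSP(\mC_\ell)$, and then show that $k$ variables do not tell them apart.

\subsection{CFI construction}

For each $u\in[N]$, let $T_u$ be the tree that consists of the root $u$ and
the $\ell$ paths
\[
 u,\ (u,1,i),\ (u,2,i),\ \ldots,\ (u,N,i)\qquad(i\in[\ell]).
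\]
The graph $G=(V,E)$ is the disjoint union of $T_1,\ldots,T_N$, together with
an edge between $(u,v,i)$ and $(v,u,i)$ for all distinct $u,v\in[N]$ and all
$i\in[\ell]$.

The roots have degree $\ell$, and the other vertices have degree at most
$3\le\ell$. For each $t\in V$ we can therefore fix an $\ell$-tuple
$\vec e(t)$ that lists every edge at $t$ once and has a dummy symbol $*$ in
the remaining places. Each edge occurs exactly twice in these tuples. The
total number of places is $\ell|V|=\ell N(1+\ell N)$, which is even, so $*$
also occurs an even number of times.

\begin{definition}\label{def:CFI}
Let $A:=(E\cup\{*\})\times\Zt$. A tuple
$((e_1,b_1),\ldots,(e_\ell,b_\ell))\in A^\ell$ \emph{lies over} $t\in V$ if
$(e_1,\ldots,e_\ell)=\vec e(t)$, and its \emph{sum} is $b_1+\cdots+b_\ell$.
For $u\in\{0\}\cup[N]$, the structure $\mA_u$ has universe $A$ and relations
\[
 R_c^{\mA_u}:=\bigcup_{t\in V}\{\vec a\in A^\ell\mid
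 \vec a\text{ lies over $t$ and has sum }c+\delta_{ut}\}\qquad(c\in\Zt),
\]
where $\delta_{ut}$ is $1$ if $t=u$ and $0$ otherwise. As $0\notin V$, we
have $\delta_{0t}=0$ for all $t$.
\end{definition}

\begin{lemma}\label{lem:parity}
The class $\CSP(\mC_\ell)$ contains $\mA_0$, and contains no $\mA_u$ with
$u\in[N]$.
\end{lemma}

\begin{proof}
The map $(e,b)\mapsto b$ is a homomorphism $\mA_0\to\mC_\ell$. Suppose that
$u\in[N]$ and that $h\colon\mA_u\to\mC_\ell$ is a homomorphism. If
$\vec e(t)=(e_1,\ldots,e_\ell)$, then $((e_1,0),\ldots,(e_\ell,0))$ is in
$R_c^{\mA_u}$ for $c=\delta_{ut}$, and so
$h(e_1,0)+\cdots+h(e_\ell,0)=\delta_{ut}$. Add these equations over all
$t\in V$. Every term $h(e,0)$ occurs an even number of times, and we get
$0=1$.
\end{proof}

\subsection{Disjoint isomorphisms}

For $u\in[N]$, let $D_u$ be the set of all $(e,b)\in A$ such that $e$ is an
edge with an endpoint in $T_u$. Since the trees are disjoint, an element of
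$A$ belongs to at most two of these sets.

\begin{lemma}\label{lem:switch}
For all distinct $u,v\in[N]$ there are permutations $g_1,\ldots,g_\ell$ of
$A$ such that
\begin{itemize}
\item[(a)] each $g_i$ is an isomorphism both from $\mA_u$ to $\mA_v$ and from
$\mA_v$ to $\mA_u$;
\item[(b)] each $g_i$ preserves first components and fixes every element
outside $D_u\cup D_v$;
\item[(c)] no element of $A$ is moved by more than one $g_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_i$ be the path
\[
 u,\ (u,1,i),\ \ldots,\ (u,v,i),\ (v,u,i),\ \ldots,\ (v,1,i),\ v
\]
of $G$. Let $g_i$ exchange $(e,0)$ and $(e,1)$ for every edge $e$ of $P_i$,
and fix all other elements. The paths $P_1,\ldots,P_\ell$ have all their
vertices in $T_u$ and $T_v$, and no two of them share an edge. This gives (b)
and~(c).

If $\vec a$ lies over $t$, then so does $g_i(\vec a)$, and their sums differ
by the number of edges of $P_i$ at $t$. Modulo $2$ this number is
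$\delta_{ut}+\delta_{vt}$. Hence $g_i$ maps $R_c^{\mA_u}$ into $R_c^{\mA_v}$
and $R_c^{\mA_v}$ into $R_c^{\mA_u}$. As $g_i$ is its own inverse, (a)
follows.
\end{proof}

\subsection{Induction on formulas}

We say that an assignment $\alpha\colon X\to A$ \emph{avoids} $u\in[N]$ if
none of its values is in $D_u$. Its at most $k$ values meet at most $2k$ of
the $2k+2$ sets $D_u$, so every assignment avoids at least two roots.

\begin{proposition}\label{prop:induction}
Let $\varphi$ be a formula of
$L^k_{\infty\omega}(\bQ_{\cN_\ell}\cup\bQ_{\ell-1})$. For every $u\in[N]$ and
every assignment $\alpha$ that avoids $u$,
\[
 (\mA_0,\alpha)\models\varphi\iff(\mA_u,\alpha)\models\varphi.
\]
\end{proposition}

\begin{proof}
We use induction on $\varphi$, simultaneously for all $u$ and $\alpha$. The
structures $\mA_0$ and $\mA_u$ differ only on tuples that lie over $u$, and
the entries of those tuples are in $D_u$. This settles the atomic case. The
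steps for negation, conjunction and disjunction are immediate. As $\exists$
and $\forall$ are in $\bQ_{\ell-1}$, the only case left is
$\varphi=Q_\cK\vec y_1,\ldots,\vec y_m\,\cI$ with
$Q_\cK\in\bQ_{\cN_\ell}\cup\bQ_{\ell-1}$.

Let $\mB_0:=\cI(\mA_0,\alpha)$ and $\mB_u:=\cI(\mA_u,\alpha)$. We must show
that $\cK$ contains both or neither. Consider one formula $\psi$ of $\cI$,
with its $r$-tuple $\vec y$ of bound variables, and let
$S_0,S_u\subseteq A^r$ be the corresponding relations of $\mB_0$ and $\mB_u$.

Take any $\vec a\in A^r$ and put $\beta:=\alpha[\vec a/\vec y]$. Choose a
root $v\ne u$ that $\beta$ avoids, and let $g_1,\ldots,g_\ell$ be given by
Lemma~\ref{lem:switch} for $u$ and $v$. If a variable $x$ is not in $\vec y$,
then $\alpha(x)=\beta(x)$ is neither in $D_u$ nor in $D_v$, so by (b) it is
fixed by every $g_i$. Thus $g_i\circ\beta=\alpha[g_i(\vec a)/\vec y]$. This
assignment also avoids $v$, because $g_i$ preserves first components. For
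every $i\in[\ell]$ we now have
\begin{align}
 \vec a\in S_0 &\iff (\mA_v,\beta)\models\psi
   \iff g_i(\vec a)\in S_u, \label{eq:one}\\
 g_i(\vec a)\in S_0 &\iff (\mA_v,g_i\circ\beta)\models\psi
   \iff \vec a\in S_u. \label{eq:two}
\end{align}
In each line, the first equivalence is the induction hypothesis for $\psi$
and $v$, and the second holds by (a). There are two cases.

\begin{itemize}
\item Suppose that $Q_\cK$ is $\cN_\ell$-closed. By (c), applying $n^\ell$
coordinatewise to $g_1(\vec a),\ldots,g_\ell(\vec a)$ gives $\vec a$. Since
$\vec a$ was arbitrary, \eqref{eq:one} shows that $S_0\subseteq n^\ell(S_u)$,
and \eqref{eq:two} shows that $S_u\subseteq n^\ell(S_0)$. This holds for
every $\psi$ in $\cI$, so $\mB_0\le n^\ell(\mB_u)$ and
$\mB_u\le n^\ell(\mB_0)$. By Definition~\ref{def:closed}, if either structure
is in $\cK$, then so is the other.

\item Suppose that $Q_\cK\in\bQ_{\ell-1}$. Then $\vec a$ has fewer than
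$\ell$ entries, so by (c) some $g_i$ fixes $\vec a$, and \eqref{eq:one} reads
$\vec a\in S_0\iff\vec a\in S_u$. Since $\vec a$ and $\psi$ were arbitrary,
$\mB_0=\mB_u$.
\end{itemize}
This completes the induction.
\end{proof}

The main theorem follows.

\begin{theorem}[Dawar and Hella~\cite{DH24}]\label{thm:main}
Let $\ell\ge3$. No sentence of $L^\omega_{\infty\omega}(\bQ_{\cN_\ell})$
defines $\CSP(\mC_\ell)$. The same is true of
$L^\omega_{\infty\omega}(\bQ_{\cN_\ell}\cup\bQ_{\ell-1})$, which includes all
counting quantifiers.
\end{theorem}

\begin{proof}
Given a sentence with $k$ variables, carry out the construction for this $k$.
The constant assignment with value $(*,0)$ avoids the root $1$. By
Proposition~\ref{prop:induction}, the sentence has the same truth value in
$\mA_0$ and $\mA_1$. By Lemma~\ref{lem:parity}, exactly one of these
structures is in $\CSP(\mC_\ell)$.
\end{proof}

For completeness, we also derive the hierarchy theorem of~\cite{DH24}, by the
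argument given there.

\begin{corollary}
For $\ell\ge3$, the quantifier $Q_{\CSP(\mC_\ell)}$ is
$\cN_{\ell+1}$-closed but is not definable in
$L^\omega_{\infty\omega}(\bQ_{\cN_\ell})$.
\end{corollary}

\begin{proof}
Suppose that $n^{\ell+1}$ produces the $\ell$-tuple $\vec a$ from
$\vec a_1,\ldots,\vec a_{\ell+1}$. In each of the $\ell$ coordinates at most
one $\vec a_i$ differs from $\vec a$, so some $\vec a_i$ equals $\vec a$.
Hence $n^{\ell+1}(\mB)\le\mB$ for every $\{R_0,R_1\}$-structure $\mB$.
Deleting tuples preserves membership in $\CSP(\mC_\ell)$, so the quantifier
is $\cN_{\ell+1}$-closed. The second assertion is Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:Conc}

We have proved the undefinability theorem of Dawar and Hella directly from
the definition of $\cN_\ell$-closed quantifiers. The base graph need not be
regular or have large girth. It is enough that it has maximum degree $\ell$,
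an even number of vertices, and $2k+2$ disjoint rooted trees, any two of
whose roots are joined by $\ell$ edge-disjoint paths using only vertices of
those two trees. The game characterization in~\cite{DH24}, which covers all
invariant families of partial functions, is a separate result that we have
neither used nor reproved.

The explicit construction also gives smaller structures. Their universe has
$3\ell N^2-\ell N+2\le12\ell(k+1)^2$ elements. The graphs chosen
in~\cite{DH24} are $\ell$-regular of girth greater than $6d$, where
$(\ell-1)^{d-1}>2k$, and so have more than $(2k)^3$ vertices. It would be
interesting to find structures of size linear in $k$ for which the proof is
equally short.

\end{document}
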